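\documentclass{article}
\usepackage{natbib}
\bibpunct[, ]{(}{)}{,}{a}{}{,}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\title{Exact tail asymptotics of the directed landscape geodesic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ai}{Ai}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ii}{\mathrm i}
\newcommand{\sa}{\mathsf a}

\begin{document}
\maketitle

\begin{abstract}
\cite{Spivak} found the exponential rate of the probability that the directed geodesic lies beyond $r$ at time $t$, which determines this probability up to a factor $e^{o(r^3)}$. This paper determines it up to a factor $1+o(1)$, with an explicit constant, for every $t\in(0,1)$. The exponent has a second term of order $r^{3/2}$, and a third of order $r^{3/4}$ that is present only near $t=\frac12$. We also find the fluctuations of the geodesic's length on this event: the length is Gaussian around a negative value of order $\sqrt r$.
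\end{abstract}

\section{Introduction}

Let $\gamma:[0,1]\to\mathbb R$ be the directed geodesic, that is, the almost surely unique geodesic joining $(0,0)$ to $(0,1)$ in the directed landscape $\mathcal L$ of \cite{DOV}. \cite{Spivak} proved that for fixed $t\in(0,1)$,
\begin{equation}\label{known}
P(\gamma(t)\ge r)=e^{-I_ar^3+o(r^3)},\qquad I_a=\frac{8}{3a^2(3-\sqrt{8a})^2},\qquad a=\min(t,1-t).
\end{equation}
Our main result replaces the error $o(r^3)$ by $o(1)$. Throughout, we put
\[
b=\sqrt{2a},\qquad \kappa=3-2b,\qquad R=\frac{4r}{b\kappa},
\]
and we define $\sigma\in(0,1]$ by
\begin{equation}\label{sigma}
\sigma^{-1}-\sigma=\frac{1-b}{b}R^{3/4}.
\end{equation}
Let $\tau_0=2^{1/24}e^{\zeta'(-1)}$, where, in this formula only, $\zeta$ is the Riemann zeta function. We write $f\sim g$ when $f/g\to1$.

\begin{thm}\label{main}
As $r\to\infty$, uniformly for $t$ in compact subsets of $(0,1)$,
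\[
P(\gamma(t)\ge r)\sim K_a\,\frac{e^{4\sigma^2-\sigma^4}}{(\sigma+\sigma^{-1})^2}\,R^{-97/16}
\exp\Big\{-I_ar^3+\frac43R^{3/2}-2\Big(\sigma+\frac{\sigma^3}3\Big)R^{3/4}\Big\},
\]
where
\[
K_a=\frac{2^{11/8}\tau_0}{\pi}\,\frac{2-b}{\sqrt{3-2b}}\,\exp\Big\{\frac2{2-b}-\frac3{3-2b}\Big\}.
\]
\end{thm}

At $t=\frac12$ we have $\sigma=1$, while for any other fixed $t$ we have $\sigma\sim\frac b{1-b}R^{-3/4}$. The theorem therefore takes two different forms.

\begin{cor}
For fixed $t\ne\frac12$,
\[
P(\gamma(t)\ge r)\sim K_a\,\frac{b^2e^{-2b/(1-b)}}{(1-b)^2}\,R^{-121/16}\exp\Big\{-I_ar^3+\frac43R^{3/2}\Big\}.
\]
At the midpoint,
\[
P(\gamma(\tfrac12)\ge r)\sim\frac{e^2\tau_0}{2^{5/8}\pi}\,(4r)^{-97/16}
\exp\Big\{-\frac{32}3r^3+\frac{32}3r^{3/2}-\frac{16\sqrt2}3r^{3/4}\Big\}.
\]
\end{cor}

Since Theorem \ref{main} is uniform in $t$, it also covers the transition between these forms. The parameter $\sigma$ takes intermediate values when $|t-\frac12|$ is of order $r^{-3/4}$.

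The same proof gives the fluctuations of the conditioned geodesic. Let $L_t=\mathcal L(0,0;\gamma(t),t)$ be its length up to time $t$, so that $L_1$ is its total length, and let
\[
s_0=-\tfrac12(1-b)(2-b)R^2=\frac{\kappa^{-2}-1}{a}\,r^2 .
\]

\begin{thm}\label{fluct}
Let $t\le\frac12$ and condition on $\gamma(t)\ge r$. As $r\to\infty$, the random variables
\[
3I_ar^2(\gamma(t)-r),\qquad
\sqrt{\frac{8\kappa}{b(4-3b)}}\Big(\frac{L_t-s_0}{\sqrt R}+\frac{b+(4-3b)\sigma^2}{2\kappa}\Big),\qquad
R^{1/4}\big(L_1+2\sqrt R\big)-2\sigma
\]
converge jointly in total variation to a mean one exponential and two standard Gaussians, all independent. The convergence is uniform for $t$ in compact subsets of $(0,\frac12]$.
\end{thm}

In particular, although the event $\gamma(t)\ge r$ is governed by upper tail deviations, it pushes $L_1$ into its lower tail. Informally, making every competing path shorter than $-m$ costs $e^{-m^3/12}$, and it makes the excursion to $r$ cheaper by a factor $e^{Rm}$. The best choice is $m=2\sqrt R$, and it accounts for the term $\frac43R^{3/2}$.

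The study of this tail goes back to \cite{LiuA}, who found the joint density of $\gamma(t)$, $L_t$ and $L_1$, conjectured a value for the rate, and raised the possibility of more accurate estimates. \cite{DDV} proved a large deviation principle for $\gamma$ and disproved that conjecture. \cite{AB} found the rate at the midpoint, and \cite{Spivak} obtained \eqref{known}, together with the limit shape, by solving the variational problem. All of these tail estimates concern the leading term of the exponent. For the endpoint of the point-to-line geodesic more is known. Its law was found by \cite{MQR} and \cite{Schehr}, and its tail was bounded by \cite{QR}. The exact asymptotics are due to \cite{BL}, whose exponent also contains the powers $3$, $\frac32$ and $\frac34$. Theorem \ref{main} is the point-to-point counterpart of their result.

We start from Liu's formula, which is a series of multiple contour integrals. When $L_1$ is large and positive its first term dominates, and \cite{LiuB} used this to show that long geodesics are rigid. For us $L_1$ is large and negative, so we resum the series. We write it in terms of a Fredholm determinant, factor out the Tracy--Widom distribution function, and expand what is left. Near the most likely values of $(\gamma(t),L_t,L_1)$, the first term of the new series is exponentially larger than the others.

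To discard the remaining values we use the following results of \citet[Theorem 1.1, Section 1.1 and Corollary 2.9]{DDV}, along with the existence of geodesics proved there. Let $\mathcal E$ be the space of continuous functions $e(x,s;y,t)$, $s<t$, that satisfy the reverse triangle inequality, with the topology of uniform convergence on bounded sets. Put $\mathcal L^{(r)}(x,s;y,t)=r^{-2}\mathcal L(rx,s;ry,t)$. There is a function $I:\mathcal E\to[0,\infty]$ with compact sublevel sets such that
\begin{equation}\label{ldp}
\limsup_{r\to\infty}r^{-3}\log P(\mathcal L^{(r)}\in V)\le-\inf_VI\qquad\text{for closed }V\subset\mathcal E.
\end{equation}
If $I(e)<\infty$, then $e(x,s;y,t)\ge-\frac{(y-x)^2}{t-s}$, and any two points at different times are joined by an $e$-geodesic. Every such geodesic $\pi$ has $\pi'\in L^2$ and carries a density $\rho\ge0$ with
\begin{equation}\label{planted}
e(\pi(\tau_1),\tau_1;\pi(\tau_2),\tau_2)=\int_{\tau_1}^{\tau_2}(\rho-\pi'^2),\qquad \frac43\int\rho^{3/2}\le I(e).
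\end{equation}
Finally,
\begin{equation}\label{sup}
P(\sup|\gamma|\ge r)=e^{-\frac{32}3r^3+o(r^3)}.
\end{equation}

The variable $\gamma(t)$ maximizes the sum of two independent parabolic Airy processes with time parameters $t$ and $1-t$, so its law is unchanged by $t\mapsto1-t$. In the asymptotic analysis we therefore fix $a_0>0$ and take $t=a\in[a_0,\frac12]$. The positive constants $c,C$ may depend on $a_0$ and may change from line to line. All error terms are uniform in $a$.

\section{Solution of a linear problem}

Factoring out the Tracy--Widom distribution will require us to invert a certain operator. This section collects what we need about the inverse.

For $M\in\mathbb R$, let $B$ be the operator on $L^2(0,\infty)$ with kernel $\Ai(M+\lambda+\mu)$, and put
\[
\sa(\lambda)=\Ai(M+\lambda),\qquad Q=(1-B^2)^{-1}\sa,\qquad\tilde Q=BQ,\qquad
G=\begin{pmatrix}1&B\\B&1\end{pmatrix}.
\]
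Let $q=q(M)>0$ be the solution of $q''=Mq+2q^3$ with $q\sim\Ai$ at $+\infty$ \citep{HM}, let $U=\int_M^\infty q^2$, and let $F_2$ be the GUE Tracy--Widom distribution function. By \cite{TW}, $\|B\|<1$ and
\begin{equation}\label{tw}
\det(1-B^2)=F_2(M),\quad Q(0)=q,\quad\tilde Q(0)=U,\quad\big((1-B^2)^{-1}\sa'\big)(0)=q'+qU.
\end{equation}
As $M\to-\infty$ we have \citep[see][]{DIK,BBD}
\begin{equation}\label{tails}
q^2=-\frac M2+O(M^{-2}),\qquad U\sim\frac{M^2}4,\qquad F_2(M)\sim\tau_0|M|^{-1/8}e^{M^3/12}.
\end{equation}
The equation for $q$ then gives $q''=O(|M|^{-3/2})$, and hence $q'=O(|M|^{-1/2})$. In particular $q'$ is bounded on $\mathbb R$. We write $\Lambda$ for any quantity of the form $\exp\{C(1+M_-^{3/2})\}$, where $M_-=\max(-M,0)$.

\begin{prob}\label{linear}
Given $\zeta\in\mathbb C$, let $\theta(\zeta)=e^{-\zeta^3/3+M\zeta}$, $u_1(\lambda,\zeta)=e^{-\lambda\zeta}$ and $u_2(\lambda,\zeta)=\theta(\zeta)e^{\lambda\zeta}$. Find functions $f_1(\cdot,\zeta),f_2(\cdot,\zeta)$ on $[0,\infty)$, of at most exponential growth, such that
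\[
f_1+Bf_2=u_1,\qquad Bf_1+f_2=u_2.
\]
\end{prob}

The kernel of $B$ takes functions of exponential growth to smooth functions that decay faster than any exponential. Since $G$ is invertible on $L^2\oplus L^2$, Problem \ref{linear} has the unique solution
\begin{equation}\label{solution}
f=u-G^{-1}(Bu_2,Bu_1),
\end{equation}
which is entire in $\zeta$. Put $\varphi_i(\zeta)=f_i(0,\zeta)$, and define the Laplace transforms
\[
\hat f_i(w,\zeta)=\int_0^\infty f_i(\lambda,\zeta)e^{-\lambda w}d\lambda,\quad
A_1(w)=1+\int_0^\infty\tilde Qe^{-\lambda w}d\lambda,\quad A_2(w)=\int_0^\infty Qe^{-\lambda w}d\lambda.
\]

\begin{pro}\label{big}
The solution of Problem \ref{linear} has the following properties.
\begin{enumerate}
\item[(i)] If $\Re\zeta\le0$, then $|f_1(\lambda,\zeta)|\le\Lambda e^{(1+|\Re\zeta|)\lambda}$ and $|f_2(\lambda,\zeta)|\le\Lambda e^{\lambda}$.
\item[(ii)] If $\Re\zeta\le0$, $\Re w_1>1+|\Re\zeta|$ and $\Re w_2>1$, then
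\[
\hat f_1(w_1,\zeta)=\frac{\varphi_1A_1(w_1)+\varphi_2A_2(w_1)}{w_1+\zeta},\qquad
\hat f_2(w_2,\zeta)=\frac{\varphi_2A_1(w_2)+\varphi_1A_2(w_2)}{w_2-\zeta}.
\]
\item[(iii)] As $R\to\infty$, uniformly for $M\ge-3\sqrt R$ and $\Re w\ge R/2$,
\[
A_1(w)\sim e^{U/w},\qquad\alpha(w):=\frac{A_2(w)}{A_1(w)}=\frac qw+O(R^{-2}).
\]
\item[(iv)] Let $\Omega=\sqrt{\zeta^2-2M}$, $\chi=-\frac{\zeta^3}6+\frac{M\zeta}2-\frac{\Omega^3}6$ and $\nu=\varphi_2/\varphi_1$. As $M\to-\infty$, uniformly for $\Re\zeta\le0$ and $|\Im\zeta|\le1$,
\[
\varphi_1\sim\sqrt{\frac{\Omega-\zeta}{2\Omega}}\,e^{\chi},\qquad
\nu\sim\frac{2q}{\Omega-\zeta},\qquad\partial_\zeta\nu\sim\frac{2q}{\Omega(\Omega-\zeta)}.
\]
\end{enumerate}
\end{pro}

The proof rests on differential equations in each of the variables $M$, $\lambda$ and $\zeta$. Those in $M$ and $\zeta$ form the Lax pair of Painlev\'e II, and up to signs $\varphi_1,\varphi_2$ are the functions studied by \cite{BR} and \cite{Baik}. We derive the equations here in order to fix the conventions. A dot denotes $\partial_M$. Integration by parts gives
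\begin{equation}\label{parts}
\dot Bh=(Bh)'=-Bh'-h(0)\sa.
\end{equation}

\begin{lem}\label{Mlemma}
We have $\dot A_1=-qA_2$ and $\dot A_2=wA_2-qA_1$ for $\Re w>0$. Moreover, $\|Q\|$, $\|\tilde Q\|$, $\|(1-B^2)^{-1}\|$ and $\|G^{-1}\|$ are all at most $\Lambda$.
\end{lem}

\begin{proof}
Differentiating $Q=\sa+B\tilde Q$ and $\tilde Q=BQ$ and using \eqref{parts}, we get $\dot Q=Q'+B\dot{\tilde Q}$ and $\dot{\tilde Q}=B(\dot Q-Q')-q\sa$. Hence $(1-B^2)\dot{\tilde Q}=-q\sa$, and so
\[
\dot{\tilde Q}=-qQ,\qquad\dot Q=Q'-q\tilde Q.
\]
Taking Laplace transforms gives the equations for $A_1$ and $A_2$.

Next, $n=\|Q\|^2+\|\tilde Q\|^2$ vanishes at $M=+\infty$ and satisfies $\dot n=-q^2-4q\langle Q,\tilde Q\rangle\ge-q^2-2qn$. By Gronwall's inequality, $n\le U\exp(2\int_M^\infty q)\le\Lambda$. Since $\partial_MB^2=-\sa\otimes\sa$, we have $\partial_M(1-B^2)^{-1}=-Q\otimes Q$, and so $\|(1-B^2)^{-1}\|\le1+\int_M^\infty n\le\Lambda$. Finally, $\|G^{-1}\|\le2\|(1-B^2)^{-1}\|$.
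\end{proof}

\begin{lem}\label{odelemma}
The solution of Problem \ref{linear} satisfies
\begin{equation}\label{lambdaode}
(\partial_\lambda+\zeta)f_1=\varphi_2Q+\varphi_1\tilde Q,\qquad(\partial_\lambda-\zeta)f_2=\varphi_1Q+\varphi_2\tilde Q.
\end{equation}
The vector $h=\theta^{-1/2}(\varphi_1,\varphi_2)$ satisfies $h_2(\zeta)=h_1(-\zeta)$ and, with $\varepsilon=q^2+M/2$,
\begin{equation}\label{zetaode}
\partial_\zeta h=\left[-\zeta\begin{pmatrix}-\zeta/2&q\\q&\zeta/2\end{pmatrix}
+\begin{pmatrix}-\varepsilon&q'\\-q'&\varepsilon\end{pmatrix}\right]h.
\end{equation}
\end{lem}

\begin{proof}
Call the left sides of \eqref{lambdaode} $g_1$ and $g_2$. Apply $\partial_\lambda+\zeta$ to the first equation of Problem \ref{linear}, and $\partial_\lambda-\zeta$ to the second. By \eqref{parts}, this gives $g_1-Bg_2=\varphi_2\sa$ and $g_2-Bg_1=\varphi_1\sa$. The solution of this system is \eqref{lambdaode}.

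Now let $\mathcal A=\partial_\lambda^2-M-\lambda$. Airy's equation gives $\mathcal ABg=B(\lambda g)$ and $B\mathcal Ag=\lambda Bg+g(0)\sa'-g'(0)\sa$. Note that $(\partial_\zeta+\lambda)u_1=0$ and $(\partial_\zeta+\mathcal A)u_2=0$. Therefore $g_3=(\partial_\zeta+\lambda)f_1$ and $g_4=(\partial_\zeta+\mathcal A)f_2$ satisfy
\[
g_3+Bg_4=\varphi_2\sa'-\partial_\lambda f_2(0,\zeta)\,\sa,\qquad Bg_3+g_4=0.
\]
We solve for $g_3$ and evaluate at $\lambda=0$. By \eqref{tw} and \eqref{lambdaode},
\[
\partial_\zeta\varphi_1=(q'+qU)\varphi_2-q(\zeta\varphi_2+q\varphi_1+U\varphi_2)=-q^2\varphi_1+(q'-\zeta q)\varphi_2.
\]
This is the first row of \eqref{zetaode}. Since $\theta(\zeta)\theta(-\zeta)=1$, uniqueness in Problem \ref{linear} gives $f_2(\lambda,\zeta)=\theta(\zeta)f_1(\lambda,-\zeta)$. Hence $h_2(\zeta)=h_1(-\zeta)$, and the second row follows from the first.
\end{proof}

\begin{lem}\label{philemma}
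We have $|\varphi_1|+|\varphi_2|\le\Lambda$ for $\Re\zeta\le0$, and $|\varphi_1-1|+|\varphi_2|\le\Lambda/|\Re\zeta|$ for $\Re\zeta\le-1$.
\end{lem}

\begin{proof}
Suppose $\Re\zeta\le-1$. Eliminating $f_1$ and using $\int_{\mathbb R}\Ai(y)e^{-y\zeta}dy=e^{-\zeta^3/3}$, we find
\[
(1-B^2)f_2=\beta,\qquad\beta(\lambda):=(u_2-Bu_1)(\lambda)=\int_0^\infty\Ai(M+\lambda-\mu)e^{\mu\zeta}d\mu.
\]
Since $\|\Ai(M-\mu+\cdot)\|\le C(1+M_-+\mu)$, both $\|\beta\|$ and $|\beta(0)|$ are at most $\Lambda/|\Re\zeta|$. By Lemma \ref{Mlemma}, so is $\|f_2\|$. The claim follows from $\varphi_1=1-\langle\sa,f_2\rangle$ and $\varphi_2=\beta(0)+\langle B\sa,f_2\rangle$.

If $-1\le\Re\zeta\le0$, then $|\theta|\le e^{1/3+M_-}$, so $|u_i|\le\Lambda e^\lambda$. As $|\Ai(y)|\le Ce^{-2y}$, we get $|Bu_i|\le\Lambda e^{-2\lambda}$. Then $\|f-u\|\le\Lambda$ by \eqref{solution}, and it remains to evaluate the equations of Problem \ref{linear} at $\lambda=0$.
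\end{proof}

\begin{proof}[Proof of Proposition \ref{big}]
Part (i) follows by integrating \eqref{lambdaode} from $\lambda=0$ and applying Lemmas \ref{Mlemma} and \ref{philemma}. Part (ii) is the Laplace transform of \eqref{lambdaode}.

For (iii), fix $w$ and regard $\alpha$ as a function of $M$. As $M\to+\infty$ we have $A_1\to1$ and $\alpha\to0$, and Lemma \ref{Mlemma} gives $\dot\alpha=w\alpha-q(1-\alpha^2)$. So, as long as $|\alpha|\le1$ on $[M,\infty)$,
\[
\alpha(M)=\int_0^\infty e^{-wy}q(M+y)\big(1-\alpha(M+y)^2\big)dy,\qquad A_1=\exp\int_M^\infty q\alpha.
\]
On $[-3\sqrt R,\infty)$ we have $q\le CR^{1/4}$, so the first formula gives $|\alpha|\le CR^{-3/4}$. By continuity, this bound holds on the whole half-line. Substituting it back, and using that $q'$ is bounded, we get $\alpha=q/w+O(R^{-2})$. Since $\int_M^\infty q\le CR^{3/4}$, it follows that $\log A_1=U/w+O(R^{-5/4})$.

For (iv), we diagonalize the first matrix in \eqref{zetaode} on the strip $|\Im\zeta|\le2$. Let
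\[
\tilde\Omega=\sqrt{\zeta^2+4q^2},\qquad\vartheta=\frac\pi4+\frac12\arctan\frac\zeta{2q},
\]
so that $\cos2\vartheta=-\zeta/\tilde\Omega$, $\sin2\vartheta=2q/\tilde\Omega$ and $\partial_\zeta\vartheta=q/\tilde\Omega^2$. With $v=|\Re\zeta|$ we have $\tilde\Omega=\sqrt{v^2+4q^2}+O(1)$. Also $\Omega^2=\tilde\Omega^2-4\varepsilon$, and $\varepsilon=O(q^{-4})$ by \eqref{tails}. Write $h=y_1(\cos\vartheta,\sin\vartheta)+y_2(-\sin\vartheta,\cos\vartheta)$. Then \eqref{zetaode} becomes
\[
\partial_\zeta y_1=-\tfrac12\psi y_1+k_+y_2,\qquad\partial_\zeta y_2=\tfrac12\psi y_2+k_-y_1,
\]
where
\[
\psi=\zeta\tilde\Omega-\frac{2\varepsilon\zeta}{\tilde\Omega},\qquad
k_\pm=\pm(q'+\partial_\zeta\vartheta)+\varepsilon\sin2\vartheta=O(q^{-1}).
\]
The function $\psi$ is purely imaginary when $\Re\zeta=0$, and $\partial_\zeta\psi=2\tilde\Omega-4q^2/\tilde\Omega+O(1)$ has real part at least $c(q+v)$. Hence $\Re\psi\le-cv(q+v)$ on the left half of the strip.

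The ratio $\varrho=y_2/y_1$ solves $\partial_\zeta\varrho=\psi\varrho+k_--k_+\varrho^2$, and it tends to zero as $\Re\zeta\to-\infty$ by Lemma \ref{philemma}. Integrate from $-\infty$ along a horizontal line, up to a point with $\Re\zeta\le0$. As long as $|\varrho|\le1$, the function $y_1$ cannot vanish, and variation of constants gives
\begin{equation}\label{ratio}
|\varrho(\zeta)|\le\frac Cq\int_0^\infty e^{-c(qy^2+v^2y)}dy\le\frac Cq\min(q^{-1/2},v^{-2})\le\frac{Cq^{1/2}}{|\Omega|^2}.
\end{equation}
The right side is small, so by continuity \eqref{ratio} holds on the left half of the strip. The symmetry $h_2(\zeta)=h_1(-\zeta)$ makes $y_1$ even and $y_2$ odd, so \eqref{ratio} holds on the whole strip. By Cauchy's estimate, $|\partial_\zeta\varrho|\le Cq^{1/2}|\Omega|^{-2}$ for $|\Im\zeta|\le1$.

Next, $\partial_\zeta\log y_1=-\frac12\psi+k_+\varrho$. By \eqref{ratio}, the integral of $|k_+\varrho|$ along a horizontal line is $O(q^{-3/2})$. An antiderivative of $-\frac12\psi$ is
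\[
-\tilde\Omega^3/6+\varepsilon\tilde\Omega=-\Omega^3/6+O(\varepsilon^2/|\Omega|).
\]
As $\Re\zeta\to-\infty$ with $M$ fixed, $\chi\to0$, and $\theta^{1/2}y_1\to1$ by Lemma \ref{philemma}. This determines the constant of integration, and gives $\theta^{1/2}y_1\sim e^\chi$. Finally,
\[
\varphi_1=\theta^{1/2}y_1\cos\vartheta\,(1-\varrho\tan\vartheta),\qquad\nu=\tan(\vartheta+\arctan\varrho).
\]
For $\Re\zeta\le0$, the quantity $\cos^2\vartheta=\frac{\tilde\Omega-\zeta}{2\tilde\Omega}$ is of order one and $\tan\vartheta=\frac{2q}{\tilde\Omega-\zeta}$ is of order $q/|\Omega|$. Thus $\varrho=o(\tan\vartheta)$ and $\partial_\zeta\varrho=o(\partial_\zeta\vartheta)$, and the three claims follow.
\end{proof}

\section{Main formula and computations}

Let $p(x,s,M)$ be the joint density of $(\gamma(t),L_t,L_1)$. Put $[d\zeta]=d\zeta/(2\pi\ii)$ and
\begin{align*}
E(\zeta)&=e^{t\zeta^3/3+x\zeta^2-s\zeta},\\
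E_1(w)&=1/E(-w)=e^{tw^3/3-xw^2-sw},\\
E_2(w)&=1/(E\theta)(w)=e^{(1-t)w^3/3-xw^2-(M-s)w}.
\end{align*}
Take six contours $\Gamma_{L,\rm in},\Gamma_L,\Gamma_{L,\rm out},\Gamma_{R,\rm out},\Gamma_R,\Gamma_{R,\rm in}$, listed from left to right and at positive distance from each other. The first three run from $e^{-2\pi\ii/3}\infty$ to $e^{2\pi\ii/3}\infty$ in the left half-plane. The last three run from $e^{-\pi\ii/3}\infty$ to $e^{\pi\ii/3}\infty$ in the right half-plane. The formula of \citet[Sections 1.3 and 1.4]{LiuA}, in the normalization of \citet[Proposition 2.1]{LiuB}, is\footnote{We include the sign $(-1)^{j+k}$, as in the current arXiv version of \cite{LiuA}. It does not appear in the restatement in \cite{LiuB}, where only the term $j=k=1$ is evaluated.}
\begin{equation}\label{liu}
p=2\oint_{|z|=\frac12}\frac{[dz]}{(1-z)^2}\sum_{j,k\ge1}\frac{(z^{-1}-1)^j(z-1)^k}{(j!\,k!)^2}
\int HV\prod_{m=1}^j\frac{E(\eta_m)}{E(\xi_m)}\prod_{m=1}^k\frac{(E\theta)(\tilde\xi_m)}{(E\theta)(\tilde\eta_m)}.
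\end{equation}
Here $\tilde\xi_m$ and $\tilde\eta_m$ are integrated by $\int_{\Gamma_L}[d\tilde\xi_m]$ and $\int_{\Gamma_R}[d\tilde\eta_m]$. Each $\xi_m$ is integrated by
\[
\frac1{1-z}\int_{\Gamma_{L,\rm in}}[d\xi_m]-\frac z{1-z}\int_{\Gamma_{L,\rm out}}[d\xi_m],
\]
and each $\eta_m$ by the same combination of $\Gamma_{R,\rm in}$ and $\Gamma_{R,\rm out}$. With $\Delta(\xi)=\prod_{m<n}(\xi_n-\xi_m)$ and $\Delta(\xi;\eta)=\prod_{m,n}(\xi_m-\eta_n)$, the remaining factors are
\begin{gather*}
V=\frac{\Delta(\xi)^2\Delta(\eta)^2}{\Delta(\xi;\eta)^2}\,
\frac{\Delta(\tilde\xi)^2\Delta(\tilde\eta)^2}{\Delta(\tilde\xi;\tilde\eta)^2}\,
\frac{\Delta(\xi;\tilde\eta)\Delta(\eta;\tilde\xi)}{\Delta(\xi;\tilde\xi)\Delta(\eta;\tilde\eta)},\\
H=\tfrac1{12}S_1^4+\tfrac14S_2^2-\tfrac13S_1S_3,\qquad
S_n=\sum_m(\xi_m^n-\eta_m^n)-\sum_m(\tilde\xi_m^n-\tilde\eta_m^n).
\end{gather*}

The next proposition replaces \eqref{liu} by a single fourfold integral.

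\begin{pro}\label{resum}
Let $x>0$, and let $\omega,W_1,W_2$ satisfy $0\le\omega<\frac xt<W_1$, $\frac x{1-t}<W_2$, $W_1\ge\omega+2$ and $W_2\ge2$. With $\zeta,\zeta_1,\zeta_2$ on the line $-\omega+\ii\mathbb R$ and $w_j$ on the line $W_j+\ii\mathbb R$, define
\begin{multline}\label{p0}
p_0=2F_2(M)\int E(\zeta_1)E(\zeta_2)E_1(w_1)E_2(w_2)\\
\times(w_1+w_2)(\zeta_1-\zeta_2)\hat f_1(w_1,\zeta_1)\hat f_2(w_2,\zeta_2)\,[d\zeta_1][d\zeta_2][dw_1][dw_2]
\end{multline}
and
\[
N_j=\Lambda\iint|E(\zeta)E_j(w_j)|\,(1+|\zeta|+|w_j|)^4\,|d\zeta||dw_j|,\qquad j=1,2.
\]
Then $|p_0|\le CF_2(M)N_1N_2$. If $N_1,N_2\le1$, then $|p-p_0|\le CN_1N_2(N_1+N_2)$.
\end{pro}

In the proof, the replacement of $H$ by a differential operator is an observation of \cite{LMT}. A Fredholm determinant of a similar kind describes the two-time distribution \citep{Johansson}. The factorization is modelled on formulas for the tacnode process, in which the resolvent of $B^2$ also appears \citep{FV}.

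\begin{proof}
\emph{Step 1: removing $H$.} Let $D(z)$ be the series in \eqref{liu} with the factor $H$ deleted, summed over all $j,k\ge0$. Write $\mathsf C(\xi;\eta)=\det[(\xi_m-\eta_n)^{-1}]$. Cauchy's determinant formula gives
\begin{equation}\label{cauchy}
V=(-1)^k\,\mathsf C(\eta;\xi)\,\mathsf C(\tilde\eta;\tilde\xi)\,\mathsf C\big((\eta,\tilde\xi);(\xi,\tilde\eta)\big).
\end{equation}
By Hadamard's inequality, $D$ converges absolutely and may be differentiated term by term. At fixed $M$, the derivatives $\partial_s,\partial_x,\partial_t$ multiply the integrand by $S_1,-S_2,-S_3/3$. So the operator
\[
\mathcal H=\tfrac1{12}\partial_s^4+\tfrac14\partial_x^2+\partial_s\partial_t
\]
multiplies it by $H$. For $j,k\ge1$ we have
\begin{equation}\label{zint}
\oint_{|z|=\frac12}\frac{(z^{-1}-1)^j(z-1)^k}{(1-z)^2}[dz]=(-1)^{j+k-1}\binom{j+k-2}{j-1}.
\end{equation}
When $jk=0$, this integral vanishes unless $(j,k)=(1,0)$. In the terms of $D$ with $jk=0$ there are no poles between the nested contours, so their inner integrals do not depend on $z$. Also $H=0$ when $(j,k)=(1,0)$. Thus the added terms contribute nothing, and
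\begin{equation}\label{pD}
p=2\,\mathcal H\oint_{|z|=\frac12}\frac{D(z)}{(1-z)^2}[dz].
\end{equation}

\emph{Step 2: a Fredholm determinant.} The last determinant in \eqref{cauchy} is antisymmetric in $\xi$. Under the integral we may therefore replace $\mathsf C(\eta;\xi)$ by
\[
j!\prod_m\frac1{\eta_m-\xi_m}=j!\prod_m\int_0^\infty e^{-\lambda_m(\eta_m-\xi_m)}d\lambda_m,
\]
and likewise for $\mathsf C(\tilde\eta;\tilde\xi)$. Each contour variable now belongs to a single row or a single column of the last determinant, so the contour integrals can be taken entry by entry. Attach a factor $z^{-1}-1$ to each $\xi$ column and a factor $1-z$ to each $\tilde\eta$ column. The result is the Fredholm series of $\det(1+\mathbf K)$ for a $2\times2$ matrix kernel $\mathbf K$ on $(0,\infty)$, whose rows come from $\eta,\tilde\xi$ and whose columns come from $\xi,\tilde\eta$.

In $\mathbf K_{12}$, move $\eta$ from $\Gamma_{R,\rm in}$ to $\Gamma_{R,\rm out}$. In $\mathbf K_{21}$, move $\xi$ from $\Gamma_{L,\rm out}$ to $\Gamma_{L,\rm in}$. The two residues contribute, respectively,
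\[
\int_{\Gamma_R}\theta(\tilde\eta)^{-1}e^{-(\lambda+\mu)\tilde\eta}[d\tilde\eta]\qquad\text{and}\qquad
\int_{\Gamma_L}\theta(\tilde\xi)e^{(\lambda+\mu)\tilde\xi}[d\tilde\xi],
\]
and both equal $\Ai(M+\lambda+\mu)$. Call the row variable $\zeta$, and put $w=-\xi$ or $w=\tilde\eta$. We obtain
\[
1+\mathbf K=G+T^0\begin{pmatrix}z^{-1}-1&0\\0&z-1\end{pmatrix},
\]
where
\begin{equation}\label{T0}
T^0_{ij}(\lambda,\mu)=\iint\frac{E(\zeta)u_i(\lambda,\zeta)\,E_j(w)e^{-\mu w}}{w-(-1)^j\zeta}[d\zeta][dw],
\end{equation}
and the contour of $\zeta$ lies between those of $-w$ and $w$. These blocks, like $B$, are absolutely convergent integrals of rank one operators. They are therefore trace class, and the Fredholm series equals the operator determinant.

The factor $Eu_1$ has Gaussian decay on vertical lines with $\Re\zeta>-\frac xt$, and $Eu_2$ has Gaussian decay on those with $\Re\zeta<\frac x{1-t}$. So does $E_j$ on $W_j+\ii\mathbb R$. Hence in all four blocks we can straighten the contours to the lines in the statement, without crossing a pole.

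\emph{Step 3: factorization.} Define $T$ by \eqref{T0}, on these lines, with $f_i$ in place of $u_i$. By Proposition \ref{big}(i),
\begin{equation}\label{Tbound}
|T_{ij}(\lambda,\mu)|\le N_je^{(W_i-1)\lambda-W_j\mu}.
\end{equation}
The same bound holds for the derivatives of $T_{ij}$ that arise when $\mathcal H$ is applied to a product, since each inserts a polynomial of degree at most four. By Fubini's theorem, $GT=T^0$. As $G$ is injective on functions of exponential growth, $T$ is the kernel of the trace class operator $G^{-1}T^0$. Since $\det G=F_2(M)$,
\[
D(z)=F_2(M)\sum_{j,k\ge0}(z^{-1}-1)^j(z-1)^kd_{jk},\qquad
d_{jk}=\frac1{j!\,k!}\int_{(0,\infty)^{j+k}}\det\big[T_{i_mi_n}(\lambda_m,\lambda_n)\big]d\lambda,
\]
where the first $j$ of the indices $i_m$ equal $1$ and the last $k$ equal $2$. By \eqref{Tbound}, the product rule and Hadamard's inequality,
\begin{equation}\label{dbound}
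|\mathcal Hd_{jk}|\le C\,\frac{(j+k)^{4+(j+k)/2}}{j!\,k!}N_1^jN_2^k.
\end{equation}
The same holds for the lower derivatives, locally uniformly in $(x,s,t)$, so we may differentiate term by term. The functions $f_i$ do not depend on $(x,s,t)$, so $\mathcal Hd_{10}=0$ as in Step 1. Now \eqref{zint} and \eqref{pD} give
\begin{equation}\label{series}
p=2F_2(M)\sum_{j,k\ge1}(-1)^{j+k-1}\binom{j+k-2}{j-1}\mathcal Hd_{jk}.
\end{equation}

\emph{Step 4: the first term.} After integrating out $\lambda_1$ and $\lambda_2$, we see that $d_{11}$ is the integral of $E(\zeta_1)E(\zeta_2)E_1(w_1)E_2(w_2)\hat f_1(w_1,\zeta_1)\hat f_2(w_2,\zeta_2)$ against
\[
\frac1{(w_1+\zeta_1)(w_2-\zeta_2)}-\frac1{(w_2-\zeta_1)(w_1+\zeta_2)}
=\frac{(w_1+w_2)(\zeta_2-\zeta_1)}{\prod_{i=1}^2(w_1+\zeta_i)(w_2-\zeta_i)}.
\]
The operator $\mathcal H$ multiplies the integrand by $H$, evaluated at $S_n=(-w_1)^n+w_2^n-\zeta_1^n-\zeta_2^n$. This quartic polynomial vanishes when $\zeta_i=-w_1$ or $\zeta_i=w_2$, and it equals $w_1^2w_2^2$ when $\zeta_1=\zeta_2=0$. So it is the denominator on the right, and the term $j=k=1$ of \eqref{series} is $p_0$. Both bounds now follow from \eqref{dbound}.
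\end{proof}

We now choose the lines. Recall that $t=b^2/2$ and $r=b\kappa R/4$, and set
\[
\omega=\frac{1-b}bR,\qquad W_1=\frac{2-b}bR,\qquad W_2=R.
\]
With $\bar x=x-r$ and $\bar s=s-s_0$, direct expansion gives the exact identities
\begin{equation}\label{taylor}
\begin{aligned}
\log\frac{E(-\omega+v)}{E(-\omega)}&=\tfrac t3v^3+\big(\tfrac b4R+\bar x\big)v^2-(\bar s+2\omega\bar x)v,\\
\log\frac{E_1(W_1+v)}{E_1(W_1)}&=\tfrac t3v^3+\big(\tfrac b4R-\bar x\big)v^2-(\bar s+2W_1\bar x)v,\\
\log\frac{E_2(W_2+v)}{E_2(W_2)}&=\tfrac{1-t}3v^3+\big(\tfrac{4-3b}4R-\bar x\big)v^2-(M-\bar s+2W_2\bar x)v.
\end{aligned}
\end{equation}
At $(x,s,M)=(r,s_0,0)$ the lines thus pass through saddle points, and there
\begin{equation}\label{values}
\log\big(E(-\omega)E_1(W_1)\big)=-\frac{R^3}{12b},\qquad\log\big(E(-\omega)E_2(W_2)\big)=-\frac{(5-4b)R^3}{12b}.
\end{equation}
These two numbers add up to $-\kappa R^3/(6b)=-I_ar^3$. Introduce the coordinates
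\[
X=\frac{2R^2}{b^2}\,\bar x=3I_ar^2\bar x,\qquad Y=\frac{\bar s}{\sqrt R},\qquad Z=R^{1/4}(M+2\sqrt R),
\]
for which $dx\,ds\,dM=\frac12b^2R^{-7/4}\,dX\,dY\,dZ$. Since $W_1-W_2=2\omega$ and $W_1^2+W_2^2-2\omega^2=2R^2/b^2$, we have for all $(x,s,M)$
\begin{equation}\label{product}
E(-\omega)^2E_1(W_1)E_2(W_2)=e^{-I_ar^3-X-RM}.
\end{equation}
Finally, let $J=[-3\sqrt R,-\sqrt R]$, and for $\delta>0$ let
\[
\mathcal W=\{(x,s,M):0\le\bar x\le\delta r,\ |\bar s|\le\delta r^2,\ |M|\le\delta r^2\}.
\]

\begin{lem}\label{crude}
There are $\delta,c>0$ such that for large $r$ we have $|p-p_0|\le e^{-(I_a+c)r^3}$ on $\mathcal W$, and $|p_0|\le\exp\{-I_ar^3+R^{3/2}+CR^{3/4}\}$ on the part of $\mathcal W$ where $M\notin J$.
\end{lem}

\begin{proof}
For small $\delta$, the coefficients of $v^2$ in \eqref{taylor} are at least $cR$ on $\mathcal W$. Then the conditions on $\omega,W_1,W_2$ in Proposition \ref{resum} hold, and for imaginary $v$ each ratio in \eqref{taylor} has modulus at most $e^{-cR|v|^2}$. Hence $N_j\le\Lambda r^4E(-\omega)E_j(W_j)$. On $\mathcal W$ we have $\Lambda\le Ce^{C\delta r^3}$, and the logarithms in \eqref{values} change by at most $C\delta r^3$, where $C$ does not depend on $\delta$. So for small $\delta$ we have $N_1,N_2\le1$ and
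\[
N_1N_2(N_1+N_2)\le\exp\Big\{-I_ar^3-\frac{R^3}{12b}+C\delta r^3\Big\},
\]
which gives the first claim.

By \eqref{product} we also have $|p_0|\le r^8e^{-I_ar^3}\Lambda F_2(M)e^{-RM}$. If $M\ge-\sqrt R$, then $\Lambda F_2(M)e^{-RM}\le\exp\{R^{3/2}+CR^{3/4}\}$. If $M\le-3\sqrt R$, then by \eqref{tails} the same quantity is at most $\exp\{R|M|-|M|^3/13\}\le\exp\{R^{3/2}\}$.
\end{proof}

We fix this $\delta$ from now on. It remains to evaluate $p_0$ for $M\in J$. Define
\begin{gather*}
\mathcal N=\frac{R^{-97/16}}{(\sigma+\sigma^{-1})^2}\exp\Big\{-I_ar^3+\frac43R^{3/2}-2\Big(\sigma+\frac{\sigma^3}3\Big)R^{3/4}\Big\},\\
\mathcal Q(Y)=\frac{2(Y+\sigma^2)^2}b+\frac{Y^2}b+\frac{(Y+2)^2}{4-3b},\\
\Pi(X,Y,Z)=\frac{2^{15/8}\tau_0(2-b)e^{2/(2-b)}}{\pi^2\sqrt{b(4-3b)}}\exp\Big\{-X-\mathcal Q(Y)-\frac{Z^2}2+2\sigma Z\Big\}.
\end{gather*}

\begin{lem}\label{saddle}
Let $\tilde p_0=\frac12b^2R^{-7/4}p_0/\mathcal N$. As $r\to\infty$, $\tilde p_0-\Pi\to0$ uniformly on bounded sets of $(X,Y,Z)$ with $X\ge0$. For large $r$, on the part of $\mathcal W$ where $M\in J$,
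\[
|\tilde p_0|\le C\exp\{-X/2-|Y|-Z^2/4+2|Z|\}.
\]
\end{lem}

\begin{proof}
Throughout, $M\in J$, so that $q$ is of order $R^{1/4}$, $U=O(R)$ and $\Lambda\le e^{CR^{3/4}}$. Write $\Omega_0$ and $\chi_0$ for the values of $\Omega$ and $\chi$ at $\zeta=-\omega$. Differentiation gives
\[
\partial_\zeta\chi=-\frac{(\Omega+\zeta)^2}4,\qquad\partial_\zeta^2\chi=-\frac{(\Omega+\zeta)^2}{2\Omega},\qquad\partial_M\chi=\frac{\Omega+\zeta}2.
\]
As $0\le\Omega_0-\omega\le\sqrt{-2M}$ and $\chi_0$ vanishes at $M=0$, we have $\chi_0=O(R^{3/4})$. As $\Omega+\zeta=-2M/(\Omega-\zeta)$, we also have, for imaginary $v$ with $|v|\le1$,
\begin{equation}\label{chi}
\chi(-\omega+v)=\chi_0-\tfrac14(\Omega_0-\omega)^2v+O(R^{1/4}|v|^2).
\end{equation}

\emph{Step 1: the contours.} For the limit we use the lines chosen above. For the upper bound we move the line of $w_1$ by $\pm R^{-1/2}$, using the sign of $Y$. By \eqref{taylor} and \eqref{product}, after this shift
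\begin{equation}\label{gaussbound}
|E(\zeta_1)E(\zeta_2)E_1(w_1)E_2(w_2)|\le C\exp\{-I_ar^3-RM-X/2-|Y|-cR\,\Sigma\},
\end{equation}
where $\Sigma$ is the sum of the squares of the four imaginary parts. Without the shift, the same bound holds with the term $|Y|$ omitted. We have $|\hat f_i|\le\Lambda$ by Proposition \ref{big}(i). So the part of \eqref{p0} where some imaginary part exceeds $1$ in absolute value is at most
\begin{equation}\label{outer}
e^{-cR}F_2(M)\exp\{-I_ar^3-RM+2\chi_0-X/2-|Y|\},
\end{equation}
again with $|Y|$ omitted if there is no shift.

\emph{Step 2: the amplitude.} Suppose all imaginary parts are at most $1$ in absolute value. Then $w_1+\zeta\sim w_2-\zeta\sim R/b$. By Proposition \ref{big}(ii),
\[
\hat f_2(w_2,\zeta)=\frac{A_1(w_2)}{A_1(w_1)}\,\Xi(\zeta)\,\hat f_1(w_1,\zeta),\qquad
\Xi(\zeta)=\frac{w_1+\zeta}{w_2-\zeta}\cdot\frac{\nu+\alpha(w_2)}{1+\nu\alpha(w_1)}.
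\]
Averaging over the exchange of $\zeta_1$ and $\zeta_2$ replaces the factor on the second line of \eqref{p0} by
\begin{equation}\label{sym}
\frac{w_1+w_2}2\,|\zeta_1-\zeta_2|^2\,\frac{A_1(w_2)}{A_1(w_1)}\,\hat f_1(w_1,\zeta_1)\hat f_1(w_1,\zeta_2)\,
\frac{\Xi(\zeta_1)-\Xi(\zeta_2)}{\zeta_1-\zeta_2},
\end{equation}
where we used that $\zeta_1-\zeta_2$ is imaginary. We have
\[
\Xi'=\frac{w_1+\zeta}{w_2-\zeta}\cdot\frac{(1-\alpha(w_1)\alpha(w_2))\,\partial_\zeta\nu}{(1+\nu\alpha(w_1))^2}
+\frac{w_1+w_2}{(w_2-\zeta)^2}\cdot\frac{\nu+\alpha(w_2)}{1+\nu\alpha(w_1)}.
\]
Put $\nu_0=2q/(\Omega_0+\omega)$. By Proposition \ref{big}(iii) and (iv), $\partial_\zeta\nu\sim\nu_0/\Omega_0$, $\nu\sim\nu_0$ and $\alpha(w_2)\sim q/R$. These three quantities are positive, so there is no cancellation, and
\[
\Xi'\sim\frac{\nu_0}{\Omega_0}\Big(1+\frac{2b\Omega_0}R+\frac{b\Omega_0(\Omega_0+\omega)}{R^2}\Big)\sim\frac{\nu_0}{\Omega_0}\cdot\frac{2-b}b.
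\]
The last step uses $\Omega_0/R=(1-b)/b+o(1)$. Also
\[
\hat f_1(w_1,\zeta)\sim\frac bR\,A_1(w_1)\sqrt{\frac{\Omega_0+\omega}{2\Omega_0}}\,e^{\chi(\zeta)},\qquad
A_1(w_1)A_1(w_2)\sim\exp\frac{2U}{(2-b)R}.
\]
Hence \eqref{sym} equals, uniformly,
\begin{equation}\label{amp}
(1+o(1))\,\frac{(2-b)q}{R\,\Omega_0^2}\exp\Big\{\frac{2U}{(2-b)R}\Big\}\,|\zeta_1-\zeta_2|^2e^{\chi(\zeta_1)+\chi(\zeta_2)}.
\end{equation}

\emph{Step 3: the dependence on $M$.} Let $\Psi(M)=M^3/12-RM+2\chi_0$, so that by \eqref{tails},
\[
F_2(M)e^{-RM+2\chi_0}\sim\tau_0|M|^{-1/8}e^{\Psi(M)}.
\]
By \eqref{sigma}, $\omega=R^{1/4}(\sigma^{-1}-\sigma)$. At $M_0=-2\sqrt R$ we therefore have $\Omega_0=R^{1/4}(\sigma^{-1}+\sigma)$, and
\[
\Psi(M_0)=\frac43R^{3/2}-2\Big(\sigma+\frac{\sigma^3}3\Big)R^{3/4},\qquad\Psi'(M_0)=2\sigma R^{1/4}.
\]
Moreover $\Psi''=M/2-1/\Omega_0\le-\sqrt R/2$ on $J$. Thus $\Psi(M)-\Psi(M_0)$ is at most $2|Z|-Z^2/4$ on $J$, and it equals $2\sigma Z-Z^2/2+o(1)$ for bounded $Z$. The quantities $|M|$, $q$, $U$ and $\Omega_0$ are within constant factors of $2\sqrt R$, $R^{1/4}$, $R$ and $R^{1/4}(\sigma^{-1}+\sigma)$ on $J$. They are asymptotic to these values for bounded $Z$.

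\emph{Step 4: the Gaussian integrals.} The linear term in \eqref{chi} is purely imaginary. So \eqref{gaussbound}, \eqref{outer} and \eqref{amp} give
\[
|p_0|\le C\,\frac{q}{R^4\Omega_0^2}\,F_2(M)\exp\{-I_ar^3-RM+2\chi_0-X/2-|Y|\}.
\]
By Step 3, this is the stated upper bound.

Now let $(X,Y,Z)$ be bounded, and rescale the imaginary parts by $R^{-1/2}$. In \eqref{taylor} and \eqref{chi}, the cubic terms, the terms containing $\bar x$ and the error term all tend to zero, and $\frac14(\Omega_0-\omega)^2=(\sigma^2+o(1))\sqrt R$. By dominated convergence we are left with integrals of the form
\[
\int_{\ii\mathbb R}e^{kRv^2/4-y\sqrt Rv}[dv]=\frac{e^{-y^2/k}}{\sqrt{\pi kR}},
\]
where $(k,y)$ is $(b,Y+\sigma^2)$ for $\zeta_1$ and $\zeta_2$, $(b,Y)$ for $w_1$, and $(4-3b,-Y-2)$ for $w_2$. The linear term involves $\zeta_1,\zeta_2$ only through their sum, so the factor $|\zeta_1-\zeta_2|^2$ contributes its Gaussian mean $4/(bR)$. Altogether,
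\[
p_0\sim2F_2(M)e^{-I_ar^3-X-RM+2\chi_0}\cdot\frac{(2-b)q\,e^{2/(2-b)}}{R\,\Omega_0^2}\cdot\frac4{bR}\cdot
\frac{e^{-\mathcal Q(Y)}}{\pi^2R^2\sqrt{b^3(4-3b)}}.
\]
Inserting Step 3 gives $\tilde p_0\sim\Pi$.
\end{proof}

\section{Proofs of main theorems}

We first show that the complement of $\mathcal W$ is negligible. The next lemma is contained in the description of the optimal metric by \cite{Spivak}, and we include a short direct proof. The idea of comparing only with straight lines from the origin is his, and the weight $\ell$ below is the square root of his optimal density.

\begin{lem}\label{metric}
Let $a\le\frac12$, $x\ge1$ and $e\in\mathcal E$, and suppose that
\begin{equation}\label{through}
e(0,0;x,a)+e(x,a;0,1)=e(0,0;0,1).
\end{equation}
Then $I(e)\ge I_a$. Equality implies $x=1$, $e(0,0;0,1)=0$ and $e(0,0;x,a)=(\kappa^{-2}-1)/a$.
\end{lem}

\begin{proof}
We may assume $I(e)<\infty$. Concatenating two geodesics gives a geodesic $\pi$ from $(0,0)$ to $(0,1)$ with $\pi(a)=x$. Let $\rho$ be as in \eqref{planted}, and put
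\[
g(\tau)=e(0,0;\pi(\tau),\tau)+\frac{\pi(\tau)^2}\tau,\qquad k(\tau)=\frac{\pi(\tau)}\tau-\pi'(\tau),\qquad
\ell(\tau)=\frac1{a\kappa}\min\Big(1,\frac b{\sqrt\tau}\Big).
\]
Then $g\ge0$, $g(0+)=0$ and $g'=\rho-k^2$, where $k\in L^2$ by Hardy's inequality. As $\ell$ is nonincreasing, integration by parts gives $\int_0^1\ell g'\ge\ell(1)g(1)$. By Young's inequality, $\frac43\rho^{3/2}\ge2\ell\rho-\frac23\ell^3$, with equality only when $\rho=\ell^2$. We compute
\[
\int_0^1\ell^3=\frac2{a^2\kappa^2},\qquad\int_a^1\frac{d\tau}{\tau^2\ell}=\frac{\kappa^2}2,\qquad\int_a^1\frac k\tau\,d\tau=\frac xa.
\]
By Cauchy--Schwarz, $\int_a^1\ell k^2\ge2x^2/(a\kappa)^2$. Combining these,
\[
I(e)\ge2\int_0^1\ell(k^2+g')-\frac23\int_0^1\ell^3\ge\frac{4x^2-\frac43}{a^2\kappa^2}+2\int_0^a\ell k^2+2\ell(1)g(1)\ge I_a.
\]
Equality forces $x=1$, $g(1)=0$, $\rho=\ell^2$, and $k=0$ on $[0,a]$. In that case $g(a)=a\ell(0)^2=1/(a\kappa^2)$, which gives the last claim.
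\end{proof}

\begin{lem}\label{local}
There is $c>0$ such that for large $r$ and all $t=a\in[a_0,\frac12]$,
\[
P\big(\gamma(t)\ge r,\ (\gamma(t),L_t,L_1)\notin\mathcal W\big)\le e^{-(I_a+c)r^3}.
\]
\end{lem}

\begin{proof}
By \eqref{sup}, we may discard the event $\gamma(t)>Nr$ for a large constant $N$. Let $\mathcal Z$ be the set of $(e,a,x)\in\mathcal E\times[a_0,\frac12]\times[1,N]$ that satisfy \eqref{through} and
\[
\max\big\{x-1,\ |e(0,0;x,a)-(\kappa^{-2}-1)/a|,\ |e(0,0;0,1)|\big\}\ge\delta.
\]
On what remains of the event, $(\mathcal L^{(r)},a,\gamma(a)/r)\in\mathcal Z$. The set $\mathcal Z$ is closed. On it, the function $I(e)-I_a$ has compact sublevel sets, and it is positive by Lemma \ref{metric}. It is therefore at least $3c$ for some $c>0$.

Cover $[a_0,\frac12]$ by finitely many closed intervals on each of which $I_a$ varies by at most $c$. For each interval, take the part of $\mathcal Z$ with $a$ in that interval and project it to $\mathcal E$. The projection is closed, because the other two coordinates range over a compact set. On it, $I\ge I_a+2c$ for every $a$ in the interval. The lemma follows by applying \eqref{ldp} to these finitely many sets.
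\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\mathfrak m_r$ be the law of $(\gamma(t),L_t,L_1)$ restricted to the event $\gamma(t)\ge r$, written in the coordinates $(X,Y,Z)$. The volume of $\mathcal W$ is polynomial in $r$, and $\log\mathcal N=-I_ar^3+\frac43R^{3/2}+O(R^{3/4})$. By Lemmas \ref{crude} and \ref{local}, $\mathfrak m_r/\mathcal N$ is therefore within $o(1)$ in total variation of the measure with density $\tilde p_0$ on $\mathcal W\cap\{M\in J\}$. By Lemma \ref{saddle} and dominated convergence,
\begin{equation}\label{tv}
\big\|\mathfrak m_r/\mathcal N-\Pi\,\mathbf 1_{X\ge0}\,dX\,dY\,dZ\big\|_{TV}\to0
\end{equation}
uniformly in $t\in[a_0,\frac12]$. Completing the square,
\begin{equation}\label{square}
\mathcal Q(Y)=\frac{4\kappa}{b(4-3b)}\Big(Y+\frac{b+(4-3b)\sigma^2}{2\kappa}\Big)^2+\mathcal Q_0,\qquad
\mathcal Q_0=\frac1\kappa\Big(3-2\sigma^2+\frac{2-b}b\sigma^4\Big).
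\end{equation}
The total mass of $\Pi$ on $X\ge0$ is thus
\[
\frac{2^{11/8}\tau_0}\pi\,\frac{2-b}{\sqrt\kappa}\,\exp\Big\{\frac2{2-b}+2\sigma^2-\mathcal Q_0\Big\}.
\]
By \eqref{sigma}, $(1-b)\sigma\le R^{-3/4}$, so $\mathcal Q_0=3/\kappa-2\sigma^2+\sigma^4+o(1)$. The total mass is then asymptotic to $K_ae^{4\sigma^2-\sigma^4}$, which is bounded away from zero. Since the total mass of $\mathfrak m_r$ is $P(\gamma(t)\ge r)$, the theorem follows from \eqref{tv}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fluct}]
By \eqref{tv}, the conditional law of $(X,Y,Z)$ is within $o(1)$ in total variation of the probability measure proportional to $\Pi\,\mathbf 1_{X\ge0}$. Under that measure the coordinates are independent, $X$ is a mean one exponential, and $Z-2\sigma$ is a standard Gaussian. By \eqref{square}, $Y$ is Gaussian with mean $-\frac{b+(4-3b)\sigma^2}{2\kappa}$ and variance $\frac{b(4-3b)}{8\kappa}$.
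\end{proof}

\begin{thebibliography}{99}

\bibitem[Agarwal and Basu(2024)]{AB}
Agarwal, P. and Basu, R. (2024). Sharp deviation bounds for midpoint and endpoint of geodesics in exponential last passage percolation. Preprint.

\bibitem[Baik(2006)]{Baik}
Baik, J. (2006). Painlev\'e formulas of the limiting distributions for nonnull complex sample covariance matrices. \emph{Duke Math. J.} \textbf{133}, 205--235.

\bibitem[Baik, Buckingham and DiFranco(2008)]{BBD}
Baik, J., Buckingham, R. and DiFranco, J. (2008). Asymptotics of Tracy--Widom distributions and the total integral of a Painlev\'e II function. \emph{Comm. Math. Phys.} \textbf{280}, 463--497.

\bibitem[Baik and Rains(2001)]{BR}
Baik, J. and Rains, E. M. (2001). The asymptotics of monotone subsequences of involutions. \emph{Duke Math. J.} \textbf{109}, 205--281.

\bibitem[Bothner and Liechty(2013)]{BL}
Bothner, T. and Liechty, K. (2013). Tail decay for the distribution of the endpoint of a directed polymer. \emph{Nonlinearity} \textbf{26}, 1449--1472.

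\bibitem[Das, Dauvergne and Vir\'ag(2024)]{DDV}
Das, S., Dauvergne, D. and Vir\'ag, B. (2024). Upper tail large deviations of the directed landscape. arXiv:2405.14924.

\bibitem[Dauvergne, Ortmann and Vir\'ag(2022)]{DOV}
Dauvergne, D., Ortmann, J. and Vir\'ag, B. (2022). The directed landscape. \emph{Acta Math.} \textbf{229}, 201--285.

\bibitem[Deift, Its and Krasovsky(2008)]{DIK}
Deift, P., Its, A. and Krasovsky, I. (2008). Asymptotics of the Airy-kernel determinant. \emph{Comm. Math. Phys.} \textbf{278}, 643--678.

\bibitem[Ferrari and Vet\H{o}(2012)]{FV}
Ferrari, P. L. and Vet\H{o}, B. (2012). Non-colliding Brownian bridges and the asymmetric tacnode process. \emph{Electron. J. Probab.} \textbf{17}.

\bibitem[Hastings and McLeod(1980)]{HM}
Hastings, S. P. and McLeod, J. B. (1980). A boundary value problem associated with the second Painlev\'e transcendent and the Korteweg--de Vries equation. \emph{Arch. Rational Mech. Anal.} \textbf{73}, 31--51.

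\bibitem[Johansson(2019)]{Johansson}
Johansson, K. (2019). The two-time distribution in geometric last-passage percolation. \emph{Probab. Theory Related Fields} \textbf{175}, 849--895.

\bibitem[Liu(2022a)]{LiuA}
Liu, Z. (2022a). One-point distribution of the geodesic in directed last passage percolation. \emph{Probab. Theory Related Fields} \textbf{184}, 425--491. arXiv:2105.15150.

\bibitem[Liu(2022b)]{LiuB}
Liu, Z. (2022b). When the geodesic becomes rigid in the directed landscape. \emph{Electron. Commun. Probab.} \textbf{27}, 1--13. arXiv:2106.06913.

\bibitem[Liu, Ma and Tripathi(2025)]{LMT}
Liu, Z., Ma, C. and Tripathi, T. (2025). Limiting one-point fluctuations of the geodesic in the directed landscape near the endpoints when the geodesic length goes to infinity. arXiv:2509.02524.

\bibitem[Moreno Flores, Quastel and Remenik(2013)]{MQR}
Moreno Flores, G., Quastel, J. and Remenik, D. (2013). Endpoint distribution of directed polymers in $1+1$ dimensions. \emph{Comm. Math. Phys.} \textbf{317}, 363--380.

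\bibitem[Quastel and Remenik(2015)]{QR}
Quastel, J. and Remenik, D. (2015). Tails of the endpoint distribution of directed polymers. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{51}, 1--17.

\bibitem[Schehr(2012)]{Schehr}
Schehr, G. (2012). Extremes of $N$ vicious walkers for large $N$: application to the directed polymer and KPZ interfaces. \emph{J. Stat. Phys.} \textbf{149}, 385--410.

\bibitem[Spivak(2025)]{Spivak}
Spivak, D. (2025). One-point large deviations of the directed landscape geodesic. arXiv:2503.09486.

\bibitem[Tracy and Widom(1994)]{TW}
Tracy, C. A. and Widom, H. (1994). Level-spacing distributions and the Airy kernel. \emph{Comm. Math. Phys.} \textbf{159}, 151--174.

\end{thebibliography}
\end{document}
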